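\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Generalised abundance for $3$-folds]{On the Generalised Abundance Problem for $3$-folds in characteristic $p>3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

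\begin{abstract}
We prove the generalised abundance conjecture of Lazi\'c and Peternell for $3$-folds in characteristic $p>3$: if $(X,\Delta)$ is klt, $K_X+\Delta$ is pseudo-effective and $M$ is nef, then $K_X+\Delta+M$ is numerically equivalent $(i)$ to an effective divisor, and $(ii)$ to a semi-ample divisor whenever it is nef. In particular, every nef line bundle on a Calabi--Yau $3$-fold is semi-ample.
\end{abstract}
\maketitle

\section{Introduction}

Das and Waldron \cite{DW19} proved abundance for klt $3$-folds in characteristic $p>5$ when $\kappa(K_X+\Delta)=1$, and in several cases when $K_X+\Delta\equiv0$. After \cite{Wal17, XZ19, Zha20, Wit21, Xu23, Xu24} only numerical dimension one was left. That case is settled in the recent preprints \cite{Ope26c} for $p>3$ and \cite{BWX26} for $p>42$.

Abundance leaves a basic question unanswered: is a nef line bundle $L$ on a Calabi--Yau $3$-fold semi-ample? It applies only once a multiple of $L$ has a section, and Riemann--Roch provides none when $L^3=c_2\cdot L=0$. Over $\mathbb C$ the question goes back to Wilson and Oguiso \cite{Wil89, Ogu93}. Lazi\'c and Peternell \cite{LP20} combined it with abundance in their generalised nonvanishing and generalised abundance conjectures, and the latter was recently proved in characteristic $0$ in \cite{Ope26b}. We prove both conjectures for $3$-folds in characteristic $p>3$.

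\begin{thmA}[Theorem \ref{thm:main}]
Let $(X,\Delta)$ be a projective klt $3$-fold pair over an algebraically closed field $k$ of characteristic $p>3$, with $K_X+\Delta$ pseudo-effective. Let $M$ be a nef $\Q$-Cartier $\Q$-divisor on $X$.
\begin{enumerate}
\item $K_X+\Delta+M$ is numerically equivalent to an effective $\Q$-divisor.
\item If $K_X+\Delta+M$ is nef, then it is numerically equivalent to a semi-ample $\Q$-divisor.
\end{enumerate}
\end{thmA}

The following special case appears to be new even when $X$ is smooth and $\Delta=0$.

\begin{thmB}[Corollary \ref{cor:cy}]
With $k$ as above, let $(X,\Delta)$ be a projective klt $3$-fold pair with $K_X+\Delta\equiv0$. Then every nef line bundle $L$ on $X$ is numerically equivalent to a semi-ample $\Q$-divisor. If $H^1(X,\cO_X)=0$ or $k=\overline{\mathbb F}_p$, then $L$ is semi-ample.
\end{thmB}

We allow $X$ to be uniruled, and assume neither liftability nor ordinarity. The hypotheses of Theorem A are needed for the same reasons as in characteristic $0$. Abelian varieties force numerical equivalence. The product of an elliptic curve with the blow-up of $\mathbb P^2$ in nine very general points shows that (2) fails for lc pairs, and fails without pseudo-effectivity.

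The main step is to find a divisor on which $L$ degenerates.

\begin{thmC}[Theorem \ref{thm:null}]
Let $X$ be a normal projective $3$-fold over an uncountable algebraically closed field of characteristic $p>3$, with $K_X$ $\Q$-Cartier and $K_X\equiv0$. Let $L$ be a nef Cartier divisor of nef dimension $3$ which is not big. Then $\nu(L|_S)<\nu(L)$ for some prime divisor $S\subset X$.
\end{thmC}

Our proof of Theorem C starts from an idea in the proof of nonvanishing over $\mathbb C$ \cite{Ope26a}, in the Wronskian form given by Cao and P\u aun \cite{CaP26}. One bounds Seshadri constants on a $\mathbb P^1$-bundle over $X\times X$, and so obtains subvarieties of small degree. Three things have to change in characteristic $p$.
\begin{enumerate}
\item Over $\mathbb C$ the subvarieties come from the differentiation technique of \cite{EKL95}, which needs generic smoothness. The Appendix gives a substitute in every dimension and characteristic.
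\item The cotangent sheaf need not be generically semipositive. We bound its instability in terms of $L$ (Lemma \ref{lem:cotangent}).
\item The subvarieties are studied in \cite{CaP26} by means of adjunction, effective birationality and currents. We use only their degrees and an intersection computation on a $4$-fold.
\end{enumerate}

Theorem C does not use the minimal model program. Theorems A and B use log abundance for $3$-folds, and therefore rely on the preprint \cite{Ope26c}, or on \cite{BWX26} if $p>42$. We prove nothing about abundance in dimension four or more.

\section{Preliminaries}

Unless stated otherwise, varieties are projective over an algebraically closed field $k$ of characteristic $p>3$, and divisors have rational coefficients. Log resolutions of $3$-folds exist by \cite{CP}. A $\Q$-Cartier divisor is \emph{num-effective} (resp.\ \emph{num-semi-ample}) if it is numerically equivalent to an effective (resp.\ semi-ample) one. We often omit pullback symbols in intersection numbers.

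\subsection{The minimal model program}

\begin{theorem}\label{thm:mmp}
Let $(X,\Gamma)$ be a klt $3$-fold pair.
\begin{enumerate}
\item The cone, contraction and relative base point free theorems hold, and flips exist. Each negative extremal ray contains a curve $C$ with $-(K_X+\Gamma)\cdot C\le6$. The pair has a crepant $\Q$-factorial terminal model.
\item Every sequence of $(K_X+\Gamma)$-flips terminates if $K_X+\Gamma$ is pseudo-effective, or if $X$ is terminal and $\Gamma=0$.
\item If $K_X+\Gamma$ is nef, then it is semi-ample.
\end{enumerate}
\end{theorem}

For (1) and (2) see \cite{HX15, Bir16, BW17, HW22} and \cite[Theorem 4.5]{Xu24}. Part (3) is the abundance theorem discussed above. The minimal model program and abundance also hold for klt surfaces over any field of characteristic $p$ \cite{Tan18, Tan20}.

\begin{lemma}\label{lem:scaling}
Let $(X,\Gamma)$ be a $\Q$-factorial klt $3$-fold pair with $K_X+\Gamma$ pseudo-effective, and let $M$ be nef. There are a $(K_X+\Gamma)$-MMP $X=X_1\dashrightarrow\cdots\dashrightarrow X_l$ ending with a minimal model, and numbers $0=u_0\le u_1\le\dots\le u_l=\infty$, with the following properties. For real $u\ge u_{i-1}$, the divisor $M_i+u(K_{X_i}+\Gamma_i)$ is nef if and only if $u\le u_i$. The $i$-th step is trivial for $M_i+u_i(K_{X_i}+\Gamma_i)$.
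\end{lemma}

\begin{proof}
Suppose that $u_{i-1}$ is rational, $Q=M_i+u_{i-1}(K_{X_i}+\Gamma_i)$ is nef, and $K_{X_i}+\Gamma_i$ is not nef. On the curves $C$ of Theorem \ref{thm:mmp}(1), $-(K_{X_i}+\Gamma_i)\cdot C$ takes finitely many values, and $Q\cdot C\ge0$ has bounded denominator. Hence $Q\cdot C/(-(K_{X_i}+\Gamma_i)\cdot C)$ has a minimum, which we call $u_i-u_{i-1}$. Contract or flip a ray on which it is attained. The process stops by Theorem \ref{thm:mmp}(2).
\end{proof}

\begin{lemma}\label{lem:kappa}
Let $(X,\Gamma)$ be a $\Q$-factorial klt pair, where $X$ is a $3$-fold over $k$ or a surface over any field of characteristic $p$. If $K_X+\Gamma-N$ is pseudo-effective for some nef $N\not\equiv0$, then $\kappa(K_X+\Gamma)\ge1$.
\end{lemma}

\begin{proof}
Otherwise the log canonical divisor of a minimal model $X'$ is numerically trivial, by abundance. Let $H$ be the pullback of an ample divisor on $X'$ to a common resolution. Then $(K_X+\Gamma)\cdot H^{\dim X-1}=0$, so $N\cdot H^{\dim X-1}=0$. As $H$ is nef and big, $N\equiv0$.
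\end{proof}

\subsection{Nef divisors}

Let $N_1,\dots,N_{m-2}$ be nef divisors on an $m$-fold. By the Hodge index theorem, the form $\langle a,b\rangle=a\cdot b\cdot N_1\cdots N_{m-2}$ has at most one positive eigenvalue. So if $\langle a,\cdot\rangle\ne0$, then
\begin{equation}\label{eq:hodge}
\langle a,a\rangle=\langle a,b\rangle=0\le\langle b,b\rangle
\quad\Longrightarrow\quad
\langle b,\cdot\rangle\in\mathbb R\,\langle a,\cdot\rangle
\ \text{ and }\ \langle b,b\rangle=0 .
\end{equation}

From here until the end of Subsection \ref{sub:nefdim} we assume that $k$ is uncountable. A nef divisor $L$ on a normal variety $X$ has a \emph{nef reduction} $X\dashrightarrow Z$ \cite[Theorem 2.9]{CTX15}. This map is a proper contraction over a dense open subset of $Z$, and it contracts a curve $C$ through a very general point if and only if $L\cdot C=0$. The \emph{nef dimension} is $n(L)=\dim Z$. We write $\nu(L)$ for the numerical dimension.

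\begin{definition}
Let $L$ be a nef divisor on a normal $3$-fold $X$, with $\nu=\nu(L)\in\{1,2\}$, and let $A$ be ample. An effective divisor $D$ is \emph{$L$-null} if $D\cdot L^\nu\cdot A^{2-\nu}=0$, that is, if $\nu(L|_S)<\nu$ for each component $S$ of $D$. A point of $X$ is \emph{good} if it is smooth and lies on no curve $C$ with $L\cdot C=0$.
\end{definition}

The points which are not good form a countable union of closed sets. Thus a subvariety which contains one good point has a good very general point. Good points exist if and only if $n(L)=3$.

The next two lemmas are known over $\mathbb C$; compare \cite{LP20} and \cite{Sak83}.

\begin{lemma}\label{lem:descent}
Let $N$ be a nef divisor on a normal $3$-fold $X$. The nef reduction has a birational model $f:Y\to Z$, with $Y$ and $Z$ smooth and $\mu:Y\to X$ a morphism, such that $\mu^*N\equiv f^*N_Z$ for a nef divisor $N_Z$. In particular $\nu(N)\le n(N)$, with equality if and only if $N_Z$ is big.
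\end{lemma}

\begin{proof}
The cases $n(N)=0,3$ are clear, and $n(N)=1$ follows from the Hodge index theorem. Let $n(N)=2$. By flattening we find a model $f:Y\to Z$, with $Y$ normal and $Z$ smooth, whose fibres are all connected curves. As $N$ is nef and trivial on a general fibre $F$, it is trivial on every fibre.

Let $B\subset Z$ be a curve. On each component of $f^{-1}(B)$, the divisor $N$ is numerically a multiple of the fibre, by \eqref{eq:hodge}. The fibres are connected, so there is a single number $a_B$ such that $N\cdot C=a_B\deg(C/B)$ for all curves $C$ dominating $B$. Take $H$ ample on $Y$ and put $N_Z=f_*(N\cdot H)/(H\cdot F)$. Then $N_Z\cdot B=a_B$ for all $B$, so $N\equiv f^*N_Z$ on $Y$. Finally resolve $Y$.
\end{proof}

\begin{lemma}\label{lem:surface}
Let $S$ be a smooth surface over an algebraically closed field. A nef divisor $N$ with $K_S\cdot N\le0$ is num-effective.
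\end{lemma}

\begin{proof}
We may assume $N\not\equiv0$. By Riemann--Roch we may also assume $N^2=K_S\cdot N=0$ and $\chi(\cO_S)\le0$. If $\kappa(S)\ge0$, then $N$ is pulled back from the minimal model $S'$. If $\kappa(S)>0$, it is proportional to $K_{S'}$ by \eqref{eq:hodge}. If $\kappa(S)=0$, then $S'$ is abelian or (quasi-)bielliptic, and every nef divisor on it is num-effective.

So let $S$ be ruled over a curve of genus $g\ge1$, with fibre $F$. We may assume $d=N\cdot F>0$. The $(-1)$-curves in a reducible fibre have total multiplicity at least $2$. We can therefore reach a $\mathbb P^1$-bundle $S'$ by successively contracting $(-1)$-curves on which the pushforward of $N$ has degree $a_i\in[0,d/2]$. The image $N'$ of $N$ satisfies $N'^2=\sum a_i^2$ and $K_{S'}\cdot N'=(2g-2)d-N'^2/d$. Hence
\[0=K_S\cdot N=(2g-2)d+\sum a_i(1-a_i/d).\]
So $g=1$ and $N$ is the pullback of $N'$. For $m$ divisible enough $\chi(S',mN')=0$, so $\cO_{S'}(mN')$ pushes forward to a bundle of degree $0$ on an elliptic curve. By Atiyah's classification, some twist of this bundle by a line bundle of degree $0$ has a section.
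\end{proof}

\subsection{Slopes}

Let $X$ be a normal $3$-fold and $H$ an ample divisor. We take slopes with respect to $H^2$, and put $\overline\mu_{\max}(\cE)=\lim_e p^{-e}\mu_{\max}(\mathrm{Fr}^{e*}\cE)$, where $\mathrm{Fr}$ is the Frobenius morphism. Cotangent sheaves and symmetric powers are understood to be reflexive. For $\cE$ torsion free of rank $r$, Langer proved that
\begin{gather}
\overline\mu_{\max}(\cE)\le\mu_{\max}(\cE)+\tfrac{r-1}{p}\max\{\overline\mu_{\max}(\Omega_X),0\},\label{eq:L1}\\
\mu_{\max}(\Sym^i\cE)\le i\,\overline\mu_{\max}(\cE).\label{eq:L2}
\end{gather}
See \cite[Corollary 6.2, Theorems 2.7 and 6.1]{Lan04a}, applied on a resolution with the pullback of $H$. If $H$ is very ample and $\mu_{\max}(\cE)\le sH^3$ with $s\ge0$, then by \cite[Theorem 3.3]{Lan04b}
\begin{equation}\label{eq:L3}
h^0(X,\cE)\le rH^3\binom{s+\ln(r+1)+3}{3}.
\end{equation}

The next lemma follows the foliation method of Miyaoka, Shepherd-Barron and Langer; see \cite{Lan15}.

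\begin{lemma}\label{lem:cotangent}
Let $L$ be a nef Cartier divisor on $X$ with $n(L)=3$.
\begin{enumerate}
\item $-K_X\cdot H^2\le6\,L\cdot H^2$.
\item If $K_X\equiv0$, then $\overline\mu_{\max}(\Omega_X)\le30\,L\cdot H^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A very general complete intersection curve $C$ for a multiple of $H$ lies in the smooth locus and contains a good point. If $K_X\cdot C<0$, then bend-and-break \cite[II.5.8]{Kol96} gives a rational curve $R$ through that point with $L\cdot R\le6\,L\cdot C/(-K_X\cdot C)$. But $L\cdot R\ge1$.

(2) Suppose that $T_X$ is unstable. Let $\cF$ be its maximal destabilising subsheaf, of slope $s>0$. We claim that $\cF$ is closed under brackets and $p$-th powers. In rank one this holds because $ps>\mu_{\max}(T_X/\cF)$.

In rank two, $T_X/\cF$ has slope $-2s$, so $\wedge^2\cF\to T_X/\cF$ vanishes and $\mu_{\max}(\Omega_X)=2s$. Suppose that $\mathrm{Fr}^*\cF$ has a destabilising subsheaf $\cF'$ with torsion free quotient $\cF''$. Since $\cF$ is semistable, the canonical connection induces a non-zero map $\cF'\to\cF''\otimes\Omega_X$. So the slopes of $\cF'$ and $\cF''$ differ by at most $2s$. In any case $\mu_{\min}(\mathrm{Fr}^*\cF)\ge(p-1)s>0$, and $\mathrm{Fr}^*\cF\to T_X/\cF$ vanishes. This proves the claim.

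Let $\rho:X\to X'$ be the quotient by $\cF$. Then $\rho^*K_{X'}\sim K_X-(p-1)c_1(\cF)$ \cite{Eke87}, and $pL\sim\rho^*L'$ with $L'$ nef and Cartier, and $n(L')=3$. Applying (1) on $X'$ gives $(p-1)c_1(\cF)\cdot H^2\le6p\,L\cdot H^2$. Thus $\mu_{\max}(T_X)\le8\,L\cdot H^2$ and $\mu_{\max}(\Omega_X)\le16\,L\cdot H^2$. These bounds are trivial if $T_X$ is semistable. Now use \eqref{eq:L1} with $r=3$ and $p\ge5$.
\end{proof}

\subsection{Seshadri constants and Wronskians}

Let $Z$ be a normal variety of dimension $m$ with $K_Z$ $\Q$-Cartier. The Seshadri constant of an ample divisor $B$ at a smooth point $z$ is $\eps(B;z)=\inf_C B\cdot C/\mult_zC$. We have $B^{\dim V}\cdot V\ge\eps(B;z)^{\dim V}\mult_zV$ for every subvariety $V$. If $\eps(B;z)>\Lambda$ for an integer $\Lambda$, then $jB$ generates $j\Lambda$-jets at $z$ for all sufficiently divisible $j$. See \cite[Section 5.1]{Laz04}; the proofs work in any characteristic.

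Let $\mathcal L$ be a line bundle and $R=\binom{j+m}{m}$. On the smooth locus, the bundle of $j$-jets of $\mathcal L$ has rank $R$ and is filtered by the sheaves $\Sym^i\Omega_Z\otimes\mathcal L$, $0\le i\le j$. Its determinant therefore has class
\[R\Big(c_1(\mathcal L)+\frac{j}{m+1}K_Z\Big).\]
Any $R$ sections of $\mathcal L$ define a section of this determinant, their \emph{Wronskian}. Up to a scalar it depends only on their span. Locally it is the determinant of the matrix of Hasse derivatives of order at most $j$. Hence:
\begin{itemize}
\item[(W1)] It is non-zero at a smooth point if and only if the $j$-jets of the sections are independent there.
\item[(W2)] If the span contains $R'$ independent sections vanishing to order at least $j+b$ at a smooth point, then the Wronskian vanishes to order at least $R'b$ there.
\end{itemize}

\section{Main Theorems}

\subsection{Numerically trivial canonical divisor}

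\begin{theorem}\label{thm:null}
Let $X$ be a normal $3$-fold with $K_X$ $\Q$-Cartier and $K_X\equiv0$. Let $L$ be a nef Cartier divisor with $n(L)=3$ and $\nu=\nu(L)<3$. Then $X$ contains an $L$-null prime divisor.
\end{theorem}

\begin{proof}
Note that $\nu\in\{1,2\}$. Assume that there is no such divisor. We will construct a family of self-correspondences of $X$ which preserve $L$, and then show that no such family exists. Below, $c_m$ is the constant of Theorem \ref{thm:seshadri}.

\step{Step 1: Polarisations of bounded volume.}
Fix an ample Cartier divisor $A$ and put $v=(A+L)^3$. For a positive integer $t$ let
\[P=t^{-\nu}(A+t^3L).\]
A subvariety $V$ of dimension $d$ satisfies $P^d\cdot V\ge t^{3\nu(L|_V)-\nu d}$. So for every surface $S\subset X$, and every curve $C$ through a good point,
\begin{equation}\label{eq:degrees}
P^2\cdot S\ge t,\qquad P\cdot C\ge t,\qquad 1\le P^3\le v,\qquad L\cdot P^2\le P^3/t .
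\end{equation}
By Theorem \ref{thm:seshadri}, $\eps((c_3+1)P;x)>1$ at each good point $x$. Put $w=(c_3+1)^2$. Then every effective divisor $D$ satisfies
\begin{equation}\label{eq:mult}
\mult_xD\le w\,D\cdot P^2\qquad\text{for good }x.
\end{equation}

\step{Step 2: An upper bound for Seshadri constants.}
Subscripts $1$ and $2$ will denote pullbacks from the two factors of $X\times X$. Let
\[\pi:Z=\mathbb P\big(\cO(L_1)\oplus\cO(L_2)\big)\to X\times X .\]
The tautological class $\xi$ is nef. There are disjoint sections $Z_0\sim\xi-L_1$ and $Z_\infty\sim\xi-L_2$, and $K_Z\equiv-Z_0-Z_\infty$. The group $\mathbb G_m$ acts on the fibres and fixes both sections. Choose integers $\Lambda$, $q$, $t$, in this order, such that
\[\Lambda>4vw,\qquad\Lambda^3>6\cdot7!\,v,\qquad q>c:=\Lambda^7c_7,\qquad t\ge60\Lambda+q .\]
The divisor $B=P_1+P_2+q\xi$ is ample. We claim that $\eps(B;z)\le\Lambda$ at every smooth point $z\in Z$.

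Suppose not, and let $j$ be large and divisible. There are $R=\binom{j\Lambda+7}{7}$ eigenvectors for $\mathbb G_m$ in $H^0(Z,jB)$ whose $j\Lambda$-jets at $z$ are independent. Let $W$ be their span.

Let $\Sigma\subset Z$ be the section over the diagonal given by the sum map $\cO(L)^{\oplus2}\to\cO(L)$. It is disjoint from $Z_0$ and $Z_\infty$, and $B|_\Sigma=2P+qL$. Over the smooth locus of $X$, its conormal bundle has a filtration with quotients $\Omega_X$ and $\cO_X$. Hence vanishing to order $2j\Lambda$ along $\Sigma$ imposes at most
\[\sum_{0\le a\le i<2j\Lambda}h^0\big(X,\Sym^a\Omega_X\otimes\cO_X(j(2P+qL))\big)\]
conditions on $W$. By \eqref{eq:L2}, Lemma \ref{lem:cotangent} and \eqref{eq:degrees}, each sheaf in the sum has maximal $P$-slope at most
\[2jP^3+(60\Lambda+q)j\,L\cdot P^2\le3jP^3 .\]
The ranks add up to $\binom{2j\Lambda+3}{4}$. Apply \eqref{eq:L3} with a fixed very ample multiple of $P$. As $j\to\infty$, the number of conditions is at most
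\[\frac{(2j\Lambda)^4}{4!}\cdot\frac{(3j)^3}{3!}\,v\,(1+o(1))=3v\Lambda^4j^7(1+o(1)),\]
which is less than $R/2$ by the choice of $\Lambda$.

Divide the divisor of the Wronskian of $W$ by $jR$. By (W1) and (W2) we get an effective divisor $D\equiv B+\frac\Lambda8K_Z$ with $\mult_\Sigma D\ge\Lambda/2$. It is $\mathbb G_m$-invariant, so $D=\alpha Z_0+\beta Z_\infty+\pi^*D'$ with $\alpha,\beta\ge0$ and $D'\ge0$. Comparing classes,
\[D'\equiv P_1+P_2+(\alpha+\tfrac\Lambda8)L_1+(\beta+\tfrac\Lambda8)L_2,\qquad\alpha+\beta+\tfrac\Lambda4=q .\]
Moreover $D'$ has multiplicity at least $\Lambda/2$ along the diagonal. Restrict $D'$ to $X\times\{x\}$ for a very general $x$. Then \eqref{eq:mult} gives $\Lambda/2\le w(P+qL)\cdot P^2\le2vw$. This contradiction proves the claim.

\step{Step 3: Correspondences preserving $L$.}
Let $x_1,x_2$ be good points. We will find a normal $3$-fold $V$ and generically finite morphisms $p_1,p_2:V\to X$ such that $p_1^*L\sim p_2^*L$ and the image of $(p_1,p_2)$ contains $(x_1,x_2)$.

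Take $z\notin Z_0\cup Z_\infty$ above $(x_1,x_2)$. Since $t\ge\Lambda$, the divisor $B/\Lambda-K_Z$ is nef. By Step 2 and Theorem \ref{thm:seshadri} there is a subvariety $V\ni z$ of dimension $d>0$ with
\[B^d\cdot V\le c<q<t .\]
Put $V'=\pi(V)$ and $d'=\dim V'$. Let $d_i$ be the dimension of the image of $V'$ in the $i$-th factor. Both coordinates of a very general point of $V'$ are good. Applying \eqref{eq:degrees} to the image and to a very general fibre of the first projection, we get
\[(P_1+P_2)^{d'}\cdot V'\ge P_1^{d_1}\cdot P_2^{d'-d_1}\cdot V'\ge1 .\]
The middle term is at least $t$ unless $d_1,\,d'-d_1\in\{0,3\}$. The same holds for $d_2$.

If $V=\pi^{-1}(V')$, then $B^d\cdot V\ge q$, which is false. So $V\to V'$ is generically finite, $d\in\{3,6\}$, and $d_1,d_2\in\{0,3\}$. If $d=6$, replace $V$ by a component, dominating the first factor, of a general fibre of its map to the second factor. The $B$-degree does not increase, since $B-P_2$ is nef and $P^3\ge1$.

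Now $V$ is a $3$-fold not contained in $Z_0\cup Z_\infty$. Normalise it. Each projection $p_i:V\to X$ is generically finite or constant, and they are not both constant. Let $\Theta=(Z_\infty-Z_0)|_V\sim L_1-L_2$. Every component $T$ of $\Theta$ satisfies
\[P_i^2\cdot T\le P_i^2\cdot\xi\cdot V<t .\]
By \eqref{eq:degrees}, neither $p_1$ nor $p_2$ maps $T$ onto a surface.

If $p_2$ were constant, then $0=\Theta\cdot A_1^2=(\deg p_1)\,L\cdot A^2>0$. So $p_2$ is generically finite, and likewise $p_1$. In particular the case $d=6$ did not occur, and the image of $V$ contains $(x_1,x_2)$. Finally, $-\Theta$ is $p_1$-nef and $\Theta$ is $p_2$-nef. The negativity lemma, applied to the two Stein factorisations, gives $\Theta\ge0$ and $\Theta\le0$. Hence $L_1\sim L_2$ on $V$.

\step{Step 4: A family of correspondences.}
Fix a good point $x$ and a curve $C\subset X$ through a good point. Let $k'$ be the algebraic closure of $k(C)$. Specialisation of cycles shows that $X_{k'}$ has no $L$-null prime divisor, and that $x$ and the geometric generic point of $C$ are good points of $X_{k'}$. Apply Step 3 over $k'$ to these two points.

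Spread the result out over a finite cover of $C$, take a smooth alteration \cite{dJ96}, and pass to the Stein factorisation. We obtain a smooth $4$-fold $Y$, a fibration of $Y$ over a curve with general fibre $F$, and morphisms $p_1,p_2:Y\to X$, such that:
\begin{itemize}
\item $p_1|_F$ and $p_2|_F$ are surjective;
\item $L_1-L_2\sim\Theta$ for a divisor $\Theta$ supported on fibres;
\item the image of $Y$ in $X\times X$ contains $\{x\}\times C$.
\end{itemize}
We have $L_1\equiv L_2$ on the image of $F$, but not on $\{x\}\times C$. So the image of $Y$ has dimension $4$. Thus $p_2$ maps a very general fibre of $p_1$ onto a curve through a good point, and $L_2$ has degree $e>0$ on that fibre. In particular
\begin{equation}\label{eq:positive}
L_2\cdot L_1^\nu\cdot A_1^{3-\nu}=e\,L^\nu\cdot A^{3-\nu}>0 .
\end{equation}

\step{Step 5: The contradiction.}
Write a fibre as $\sum m_iG_i$, and let $\theta_im_i$ be the coefficient of $G_i$ in $\Theta$. As in Zariski's lemma,
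\begin{equation}\label{eq:zariski}
-\Theta^2\equiv\sum_{\text{fibres}}\ \sum_{i<j}m_im_j(\theta_i-\theta_j)^2\,G_i\cdot G_j .
\end{equation}
The right side is an effective $2$-cycle. If $p_1$ maps one of its components $T$ onto a surface, then $L_1^\nu\cdot A_1^{2-\nu}\cdot T>0$, because that surface is not $L$-null. Therefore
\begin{equation}\label{eq:contracted}
\Theta^2\cdot L_1^\nu\cdot A_1^{2-\nu}=0
\quad\Longrightarrow\quad
\Theta^2\cdot A_1^2=\Theta^2\cdot L_1\cdot A_1=0 .
\end{equation}
Recall also that any product of divisors containing $L_1^{\nu+1}$ or $L_2^{\nu+1}$ vanishes.

\step{Case I:} $\nu=1$.
Here $\Theta^2\cdot L_1\cdot A_1=0$. By \eqref{eq:contracted}, $0=\Theta^2\cdot A_1^2=-2L_1\cdot L_2\cdot A_1^2$. This contradicts \eqref{eq:positive}.

\step{Case II:} $\nu=2$.
Consider the $1$-cycle $\gamma=L_1^2\cdot F\equiv L_2^2\cdot F$. We have $\gamma\cdot A_i>0$ and $\gamma\cdot L_i=0$. Apply \eqref{eq:hodge} to $F$ and $L_2$ with the form defined by $L_1^2$, and then exchange the indices. We get $L_1^2\cdot L_2^2=0$ and
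\[L_1^2\cdot L_2\equiv a\gamma,\qquad L_1\cdot L_2^2\equiv b\gamma\]
for some numbers $a,b$. In particular $\Theta^2\cdot L_1^2=0$. By \eqref{eq:contracted},
\[0=\Theta^2\cdot L_1\cdot A_1=(b-2a)\,\gamma\cdot A_1 .\]
So $b=2a$, and by symmetry $a=2b$. Hence $a=0$, which again contradicts \eqref{eq:positive}.
\end{proof}

\subsection{Nef dimension}\label{sub:nefdim}

We now combine Theorem \ref{thm:null} with log abundance. The use of a minimal model program to reach the Calabi--Yau case follows \cite{LP20}.

\begin{theorem}\label{thm:nefdim}
Let $(X,\Delta)$ be a klt $3$-fold pair and $N$ a nef divisor. If $K_X+\Delta$ and $N-(K_X+\Delta)$ are pseudo-effective, then $n(N)=\nu(N)$.
\end{theorem}

\begin{proof}
We may assume that $(X,\Delta)$ is $\Q$-factorial and terminal, and that $\nu=\nu(N)\in\{1,2\}$. Let $A$ be ample. By Theorem \ref{thm:mmp}, $K_X+\Delta\sim_\Q G$ for some $G\ge0$. Since $N-G$ is pseudo-effective, $G$ is $N$-null. By Lemma \ref{lem:descent} there are two cases to exclude.

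\step{Case I:} $\nu=1$ and $n(N)=2$.

It is enough to show that $N\equiv D$ for some $D\ge0$. Indeed, Lemma \ref{lem:kappa} then gives $\kappa(G+\eps D)\ge1$ for small $\eps>0$. As $G+\eps D$ is $N$-null, $X$ is covered by surfaces on which $N\equiv0$, contrary to $n(N)=2$.

Let $F$ be a general fibre of the nef reduction. Then $(K_X+\Delta)\cdot F=0$, so $K_X\cdot F\le0$. Since $p>3$, the curve $F$ is smooth, of genus $0$ or $1$ \cite{PW22}.

Suppose that $F$ is elliptic, and take $f:Y\to Z$ as in Lemma \ref{lem:descent}. For a fibration of smooth varieties with smooth elliptic general fibre we have $\kappa(K_Y-f^*K_Z)\ge0$; see \cite{CZ15} and \cite[2.14]{BCZ18}. Hence
\[(K_Z\cdot N_Z)(A\cdot F)\le K_Y\cdot N\cdot A=K_X\cdot N\cdot A\le0 .\]
By Lemma \ref{lem:surface}, $N_Z$ is num-effective, and so is $N$.

Suppose that $F$ is rational. Then $K_X+sN$ is not pseudo-effective for any $s$. By the bound on lengths of extremal rays, we can run a $K_X$-MMP all of whose steps are $N$-trivial, ending with an $N$-trivial Mori fibre space $g:X'\to Z$. Here $Z$ is a $\Q$-factorial surface and $N'\equiv g^*N_Z$. Put $\tau=K_Z\cdot N_Z$. If $\tau\le0$, Lemma \ref{lem:surface} applies to a resolution of $Z$. So assume $\tau>0$. As in \cite{Wit21}, we then use a horizontal component of the boundary in place of $Z$.

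The singularities of $X'$ are isolated and $p\ne2$. So outside a finite subset of $Z$, the map $g$ is a conic bundle with smooth total space and reduced fibres. The preimage of a general very ample curve is a smooth ruled surface, on which $K_{X'/Z}^2\le0$. Passing to the limit, $\delta:=-\frac14K_{X'/Z}^2\cdot N'\ge0$.

Let $T_i$ be the horizontal components of $\Delta'$, with coefficients $b_i<1$ and degrees $d_i$ over $Z$. Then $\sum b_id_i=2$. Write
\[T_i\equiv d_i\big(-\tfrac12K_{X'/Z}+g^*\alpha_i\big),\qquad a_i=\alpha_i\cdot N_Z,\]
and let $a_1$ be the least of the $a_i$. Since $K_{X'}+\Delta'$ is $\Q$-linearly equivalent to an $N'$-null divisor, $\tau+\sum b_id_ia_i\le0$. Thus $a_1\le-\tau/2<0$. For $i\ne1$ we have
\[0\le T_1\cdot T_i\cdot N'=d_1d_i(a_1+a_i-\delta),\]
so $a_i\ge-a_1$. If $d_1=1$, this gives $\sum b_id_ia_i\ge(2b_1-2)a_1>0$, which is false. So $d_1\ge2$, and
\[(K_{X'}+T_1)\cdot T_1\cdot N'=d_1\big(\tau+(2d_1-2)a_1-(d_1-2)\delta\big)\le0 .\]
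By adjunction, Lemma \ref{lem:surface} applies to a resolution of $T_1$. Pushing forward to $Z$, we see that $N_Z$ is num-effective, and so is $N$.

\step{Case II:} $n(N)=3$.

We first claim that $\kappa(G+\eps D)=0$ for every $N$-null divisor $D$ and every rational $\eps>0$. If not, there is a pencil of $N$-null divisors. For $\nu=1$ this contradicts $n(N)=3$. For $\nu=2$, let $Y\to X$ be a log resolution on which the pencil induces a fibration $Y\to C$ over a curve, with general fibre $S$. Let $\Delta_Y$ be the strict transform of $\Delta$. Then $N^2\cdot S=0$, so by \eqref{eq:hodge} the cycle $N\cdot S$ is numerically a multiple of $N^2$. Hence $(K_Y+\Delta_Y)\cdot N\cdot S=0$.

As in \cite{DW19}, we work on the generic fibre $(Y_\eta,\Delta_\eta)$. It is a regular klt surface pair, $K_{Y_\eta}+\Delta_\eta$ is pseudo-effective of $N$-degree $0$, and $N_\eta\not\equiv0$. It is geometrically integral because $C$ is a curve. The conductor of the normalisation of $Y_{\bar\eta}$ is effective, so Lemma \ref{lem:surface} applies to a resolution of $Y_{\bar\eta}$. Pushing forward, we get $N_\eta\equiv D_\eta\ge0$ on $Y_\eta$. By Lemma \ref{lem:kappa}, a multiple of $K_{Y_\eta}+\Delta_\eta+\eps' D_\eta$ moves for small $\eps'>0$. Its members have $N$-degree $0$, so $X$ is covered by $N$-trivial curves. This contradiction proves the claim.

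Let $D$ be $N$-null and $\eps>0$ small. By the claim and abundance, the divisors contracted by a $(K_X+\Delta+\eps D)$-MMP are exactly the components of $G+D$. So there are at most $\rho(X)$ prime divisors which are $N$-null. Take $D$ to be their sum, and apply Lemma \ref{lem:scaling} with $\Gamma=\Delta+\eps D$ and $M=N$. We reach a model $X'$ on which $D$ is contracted, $K_{X'}+\Delta'\equiv0$, and $N'$ is nef.

On a common resolution $N'=N+E$, where $E\ge0$ is exceptional over $X'$, by the negativity lemma. Hence $n(N')=3$ and $\nu(N')\ge\nu$. The pushforward of $E$ to $X$ is $N$-null, so $N'\cdot N^\nu\cdot A^{2-\nu}=0$. For $\nu=2$ this says that $N'$ is not big. For $\nu=1$ it gives $N'^2\cdot A=0$, by \eqref{eq:hodge}. So $\nu(N')=\nu$.

The strict transform of a prime divisor of $X'$ is neither $N$-null nor contained in $E$. Therefore $X'$ has no $N'$-null prime divisor. Let $L$ be a Cartier multiple of $N'$ and $A'$ an ample divisor on $X'$. By Lemma \ref{lem:cotangent}(1),
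\[\Delta'\cdot(A'+sL)^2\le6\,L\cdot(A'+sL)^2=O(s^{\nu-1})\qquad(s\to\infty).\]
So $\Delta'$ is $L$-null, and hence zero. Now $K_{X'}\equiv0$, and we have contradicted Theorem \ref{thm:null}.
\end{proof}

\subsection{Generalised abundance}

Here $k$ is again any algebraically closed field of characteristic $p>3$.

\begin{theorem}\label{thm:main}
Let $(X,\Delta)$ be a klt $3$-fold pair with $K_X+\Delta$ pseudo-effective, and let $M$ be nef. Then $N=K_X+\Delta+M$ is num-effective. If $N$ is nef, then it is num-semi-ample.
\end{theorem}

\begin{proof}
Both conclusions descend from an algebraically closed extension of $k$, by spreading out and specialising. So we may assume that $k$ is uncountable. They also descend from a crepant terminal model, by the relative base point free theorem. So we may assume that $X$ is $\Q$-factorial.

Apply Lemma \ref{lem:scaling} with $\Gamma=\Delta$, and let $X'=X_i$ for the least $i$ with $u_i\ge1$. Then $N'=K_{X'}+\Delta'+M'$ is nef, and the earlier steps are $N$-negative. On a common resolution $\alpha:Y\to X$, $\beta:Y\to X'$, we have $\alpha^*N=\beta^*N'+E$ with $E\ge0$ exceptional over $X'$. If $N$ is nef, then $X'=X$. It therefore suffices to show that $N'$ is num-semi-ample.

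Theorem \ref{thm:nefdim} gives $n(N')=\nu(N')$. Consider the nef divisor $Q=\alpha^*M+\beta^*N'$. We have $\alpha^*M\le\beta^*M'$ by the negativity lemma, and $N'-M'$ is pseudo-effective. So $Q-\beta^*N'$ and $2\beta^*N'-Q$ are both pseudo-effective. Hence $Q$ and $N'$ have the same numerical dimension and the same nef dimension. By Lemma \ref{lem:descent}, after replacing $Y$ by a higher model, $Q\equiv f^*Q_Z$ for a morphism $f:Y\to Z$ and a nef and big divisor $Q_Z$.

Define $\Gamma$ by $K_Y+\Gamma=\alpha^*(K_X+\Delta)-E$. Its coefficients are less than $1$, we have $\beta_*\Gamma=\Delta'$, and we may assume that its support has simple normal crossings. There is a fixed $E_Z\ge0$ such that $Q_Z-\eps E_Z$ is ample for all small $\eps>0$. For such $\eps$, the pair $(Y,\Gamma^{\ge0}+\eps f^*E_Z)$ is klt. By \cite[Theorem 1]{Tan17}, it stays klt when we add a suitable effective divisor $\Q$-linearly equivalent to the semi-ample divisor $f^*(Q_Z-\eps E_Z)$. We obtain $Q'\ge0$ with $Q'\equiv Q$ such that $(Y,\Gamma+Q')$ is sub-klt, and
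\[K_Y+\Gamma+Q'\equiv2\beta^*N' .\]
By the negativity lemma, $K_Y+\Gamma+Q'=\beta^*(K_{X'}+\Delta'+\beta_*Q')$. So $(X',\Delta'+\beta_*Q')$ is klt, and its log canonical divisor is numerically equivalent to $2N'$. That divisor is semi-ample by Theorem \ref{thm:mmp}(3).
\end{proof}

\begin{corollary}\label{cor:cy}
Let $(X,\Delta)$ be a klt $3$-fold pair with $K_X+\Delta\equiv0$. Then every nef line bundle $L$ on $X$ is num-semi-ample. It is semi-ample if $H^1(X,\cO_X)=0$ or $k=\overline{\mathbb F}_p$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $M=L$. Under either extra hypothesis $\Pic^0(X)$ is a torsion group, so every numerically trivial line bundle is torsion.
\end{proof}

\appendix
\section{Seshadri constants in arbitrary characteristic}

Here $k$ is algebraically closed of any characteristic. For Seshadri constants of adjoint divisors on surfaces and $3$-folds in characteristic $p$, see \cite{Ros26}. We use a chain of base loci as in \cite{EKL95}, with a Wronskian in place of differentiation in a parameter.

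\begin{theorem}\label{thm:seshadri}
For each $m$ there is a positive integer $c_m$ with the following property. Let $Z$ be a normal variety of dimension $m$ with $K_Z$ $\Q$-Cartier, and let $B$ be an ample divisor such that $B-K_Z$ is nef. If $\eps(B;z)\le1$ at a smooth point $z$, then $B^{\dim V}\cdot V\le c_m$ for some subvariety $V\ni z$ of positive dimension.
\end{theorem}

\begin{proof}
We may multiply $B$ by a rational number greater than $1$, and so assume that $1<\eps(B;z)<2$. Choose a curve $C\ni z$ with $B\cdot C<2\mult_zC$. For some $j_0$, the divisor $j_0B$ generates $j_0$-jets at each point of a smooth neighbourhood $U$ of $z$. Taking products of sections, the same holds on $U$ for every multiple of $j_0$.

For $0\le i\le m$ put
\[a_i=2i+1,\qquad\lambda_i=2^{(m+1)(m-i)}\cdot2a_m,\]
and let $c_m=2^m(\lambda_0^m+1)$. If $B^m\le\lambda_0^m$, take $V=Z$. Otherwise the set $\mathcal D_i$ of effective divisors $D\sim_\Q a_iB$ with $\mult_zD\ge\lambda_i$ is non-empty. Let $W_i\subsetneq Z$ be the intersection of their supports. Since $\lambda_m\mult_zC>a_mB\cdot C$, we have $C\subset W_m$.

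We claim that
\begin{equation}\label{eq:gap}
\mult_yD>\tfrac12\qquad\text{for all }D\in\mathcal D_i\text{ and }y\in W_{i+1}\cap U.
\end{equation}
Suppose that $\mult_yD\le\frac12$. Take $j$ sufficiently divisible, and a section $\sigma$ of $ja_iB$ with divisor $jD$. Put $R=\binom{j+m}{m}$ and $R'=\binom{j/2+m}{m}\ge2^{-m}R$. Choose sections $s_1,\dots,s_{R'}$ of $jB$ with independent $\frac j2$-jets at $y$. A non-trivial combination of the $\sigma s_h$ vanishes to order at most $j$ at $y$. So we can complete these to $R$ sections of $j(a_i+1)B$ with independent $j$-jets at $y$.

Divide the divisor of their Wronskian by $jR$. By (W1) and (W2) we get an effective divisor $D'$ which avoids $y$, with
\[D'\sim_\Q(a_i+1)B+\tfrac1{m+1}K_Z,\qquad\mult_zD'\ge2^{-m}(\lambda_i-1)\ge\lambda_{i+1}.\]
The divisor $B-\frac1{m+1}K_Z$ is ample. Adding a general effective representative of it to $D'$ gives a member of $\mathcal D_{i+1}$ which avoids $y$. This contradiction proves \eqref{eq:gap}.

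In particular $W_{i+1}\cap U\subset W_i$. So there are irreducible components $V_i$ of $W_i$ with $C\subset V_m\subset\dots\subset V_0\ne Z$. For reasons of dimension, $V_i=V_{i+1}$ for some $i$. Call this variety $V$, and let $d=\dim V$.

For $l$ sufficiently divisible, let $\mathfrak b$ be the base ideal of the sections of $la_iB$ which vanish to order at least $l\lambda_i$ at $z$. Its zero set is $W_i$. So $\mathfrak b\,\cO_{Z,V}$ is primary to the maximal ideal of a regular local ring, and by \eqref{eq:gap} its Samuel multiplicity $e$ is at least $(l/2)^{m-d}$.

On the normalised blow-up of $\mathfrak b$, write $la_iB=Q+E$ with $Q$ free and $E$ the divisor of $\mathfrak b$. Counting conditions at $z$ shows that these linear systems have volume at least $(a_iB)^m-\lambda_i^m$. By Fujita approximation, which holds in every characteristic \cite{Tak07}, we may choose $l$ so that $Q^m\ge l^m\big((a_iB)^m-\lambda_i^m-1\big)$. Since $B$ and $Q$ are nef,
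\begin{align*}
l^m(\lambda_i^m+1)&\ge(la_iB)^m-Q^m=\sum_{h=0}^{m-1}E\cdot(la_iB)^h\cdot Q^{m-1-h}\\
&\ge E\cdot(lB)^d\cdot Q^{m-1-d}\ \ge\ e\,l^d\,B^d\cdot V .
\end{align*}
The last term is the contribution of the components of $E$ with image $V$. Hence $B^d\cdot V\le2^m(\lambda_i^m+1)\le c_m$.
\end{proof}

\end{document}
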